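\documentclass[10pt,conference,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\usepackage[noadjust]{cite}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\calN}{\mathcal{N}}
\DeclareMathOperator{\Var}{Var}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}

\begin{document}

\title{A short proof that good codes for the Gaussian channel\\ have large peaks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Polyanskiy and Wu showed that a code of blocklength $n$ whose rate is within $O(n^{\alpha-1})$ of the capacity of the additive white Gaussian noise (AWGN) channel has peak-to-average power ratio (PAPR) at least of order $\log n$. Their proof rests on a theorem about the output distributions of good codes. This note derives the result, with the full stated constant, from Markov's inequality. The argument is the classical strong converse with one change: the reference Gaussian density is halved on its tail. It applies directly to the average probability of error, and to every value of it below one. The same density halves the exponent in their lower bound on the capacity lost to an amplitude constraint.
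\end{abstract}

\begin{IEEEkeywords}
Gaussian channels, channel coding, peak-to-average power ratio, strong converse
\end{IEEEkeywords}

\section{Introduction}

The AWGN channel maps an input $x^n\in\RR^n$ to
\[
Y^n=x^n+Z^n,\qquad Z^n\sim\calN(0,I_n).
\]
An $(n,M,\epsilon,P)$-code consists of an encoder $f:\{1,\dots,M\}\to\RR^n$ with $\|f(m)\|_2^2\le nP$ for all $m$, and a decoder $g:\RR^n\to\{1,\dots,M\}$ with $\PP[\hat W\ne W]\le\epsilon$. Here $W$ is uniform on $\{1,\dots,M\}$ and $\hat W=g(f(W)+Z^n)$. The largest size of such a code satisfies~\cite{PPV}\footnote{Logarithms are natural. We write $\varphi$ for the standard normal density, $Q(t)=\int_t^\infty\varphi$, and $s^+=\max(s,0)$. Codewords are counted with multiplicity.}
\begin{equation}\label{eq:disp}
\log M^*(n,\epsilon,P)=nC(P)+O(\sqrt n),\qquad C(P)=\tfrac12\log(1+P).
\end{equation}

The PAPR of a codeword is $n\|x^n\|_\infty^2/\|x^n\|_2^2$, which is at least $\|x^n\|_\infty^2/P$. In orthogonal frequency division multiplexing the samples of the transmitted signal are the Fourier coefficients of the codeword. One is therefore also interested in $\|Ux^n\|_\infty$ for an orthogonal matrix $U$. How small can these peaks be in a code that comes close to~\eqref{eq:disp}?

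Polyanskiy and Wu~\cite{PW} showed that peaks of order $\sqrt{\log n}$ cannot be avoided once $nC(P)-\log M=O(n^\alpha)$ with $\alpha<1$. They first expurgate the code to control its maximal probability of error. They then invoke the bound
\begin{equation}\label{eq:pv}
D\big(P_{Y^n}\,\big\|\,\calN(0,1+P)^n\big)\le nC(P)-\log M+O(\sqrt n)
\end{equation}
of Polyanskiy and Verd\'u~\cite{PV} on the output distribution of the code. Finally they single-letterize the divergence and apply Pinsker's inequality to a tail event. The substantial step is~\eqref{eq:pv}, because $P_{Y^n}$ is a mixture of $M$ Gaussians with no product structure. Its proof combines Augustin's converse with a Poincar\'e inequality. Liu, van Handel and Verd\'u~\cite{LHV} later gave another route to bounds of this type, through reverse hypercontractivity.

The proof below never considers this mixture. It treats one codeword at a time, following Wolfowitz's strong converse~\cite{Wolfowitz} with a freely chosen reference measure, as in~\cite{PPV}. The tail event is taken from~\cite{PW}. (An uncompiled note in the arXiv source of~\cite{PW} already observes that Wolfowitz's converse settles an analogous question for discrete channels.) The closest general principle is the $\beta\beta$ converse of~\cite[Theorem 15]{PV}, see also~\cite{YCDPP}, which turns a test between $P_{Y^n}$ and a reference measure into a bound on $M$. Counting large output samples is such a test, and here it is built into the reference measure. None of these results is assumed in the proofs.

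The idea is that a codeword with small peaks rarely sends an output sample far into the tail of $\calN(0,1+P)$. Halving the reference density on that tail thus has little effect on the likelihood ratio of such a codeword. In $n$ dimensions, however, it removes so much mass that too few decoding regions fit.

\section{Main results}

Two standard properties of the Gaussian tail will be used:
\begin{equation}\label{eq:Q}
\log Q(t)=-\frac{t^2}{2}+O(\log t)\quad(t\to\infty),
\qquad
Q(t+s)\le e^{-ts}Q(t)\quad(s,t\ge0).
\end{equation}
The second follows by integrating $\varphi(u+s)\le e^{-ts}\varphi(u)$ over $u\ge t$.

The main result of~\cite{PW}, Theorem 2 there, is the case $\epsilon<\frac12$, $\theta=\frac12$ of the next statement.

\begin{theorem}\label{thm:main}
Fix $P,\gamma>0$, $\epsilon\in(0,1)$, $\theta<1-\epsilon$, $\alpha\in[\frac12,1)$ and
\[
0<\delta<\delta_{\alpha,P}\triangleq(1-\alpha)(\sqrt{1+P}-1)^2 .
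\]
There is an $N_0$, depending only on these parameters, such that the following holds for $n\ge N_0$. For every $(n,M,\epsilon,P)$-code with
\begin{equation}\label{eq:good}
\log M\ge nC(P)-\gamma n^\alpha
\end{equation}
and every $n\times n$ orthogonal matrix $U$, at least $\theta M$ codewords satisfy
\[
\|Ux^n\|_\infty\ge\sqrt{2\delta\log n}.
\]
\end{theorem}

\begin{remark}
The last step of the proof in the arXiv version of~\cite{PW} bounds the square of a tail probability of size $n^{-\delta r^2+o(1)}$ from below without doubling the exponent. As written, that argument gives the range $\delta<\delta_{\alpha,P}/2$. It can be mended by using the binary divergence in place of Pinsker's inequality. The proof below gives the whole range. We do not claim that $\delta_{\alpha,P}$ is optimal.
\end{remark}

\begin{IEEEproof}
Replacing $f$ by $Uf$ and $g$ by $g(U^{-1}\,\cdot\,)$ preserves the power and the probability of error, so we may take $U=I_n$. Let $A=\sqrt{2\delta\log n}$ and
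\begin{equation}\label{eq:par}
t=\frac{A+1}{\sqrt{1+P}-1},\qquad T=t\sqrt{1+P}=A+t+1,\qquad k=\frac{nQ(t)}{4}.
\end{equation}
By~\eqref{eq:Q}, $k=n^{1-\delta/(\sqrt{1+P}-1)^2+o(1)}$. Since $\delta<\delta_{\alpha,P}$, we have $k/n^\alpha\to\infty$.

Let $N(y^n)$ be the number of entries of $y^n$ that exceed $T$, and define
\[
h(y^n)=(2\pi)^{-n/2}\exp\left(k-\frac{\|y^n\|_2^2}{2(1+P)}\right)2^{-N(y^n)} .
\]
This is a product over coordinates, and $\calN(0,1+P)$ gives mass $Q(t)$ to $(T,\infty)$. Hence
\begin{equation}\label{eq:mass}
\int h=e^{k}(1+P)^{n/2}\left(1-\tfrac12Q(t)\right)^n\le e^{nC(P)-k}.
\end{equation}

Let $x^n=f(m)$ be a codeword with no entry above $A$, and let $p_m$ be the density of $Y^n=x^n+Z^n$. Then
\[
\log\frac{p_m(Y^n)}{h(Y^n)}=S+N(Y^n)\log2-k,
\qquad
S=\frac{\|x^n\|_2^2+2\langle x^n,Z^n\rangle-P\|Z^n\|_2^2}{2(1+P)} .
\]
The power constraint gives $\EE S\le0$ and $\Var S\le\frac{4nP+2nP^2}{4(1+P)^2}\le n$, so $\EE S^+\le\EE|S-\EE S|\le\sqrt n$. Also, $Y_j>T$ forces $Z_j>t+1$, so by~\eqref{eq:Q}
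\begin{equation}\label{eq:count}
\EE N(Y^n)\le nQ(t+1)\le 4ke^{-t}.
\end{equation}
Markov's inequality now gives
\[
\PP\big[p_m(Y^n)>h(Y^n)\big]\le\PP\big[S^++N(Y^n)>k\big]\le\frac{\sqrt n}{k}+4e^{-t}\triangleq\eta ,
\]
and therefore
\begin{equation}\label{eq:one}
\PP[\hat W=m\mid W=m]=\int_{g^{-1}(m)}p_m\le\eta+\int_{g^{-1}(m)}h .
\end{equation}

Suppose that $L$ codewords have no entry above $A$, and sum~\eqref{eq:one} over them. The error probabilities of all $M$ messages add up to at most $\epsilon M$, and the decoding regions $g^{-1}(m)$ are disjoint. So by~\eqref{eq:mass}
\begin{equation}\label{eq:sum}
L-\epsilon M\le\eta L+e^{nC(P)-k}.
\end{equation}
With~\eqref{eq:good} this yields $L/M\le\epsilon+\eta+e^{\gamma n^\alpha-k}$. The right side does not depend on the code or on $U$. It tends to $\epsilon<1-\theta$, because $t\to\infty$, $k/n^\alpha\to\infty$ and $\alpha\ge\frac12$.
\end{IEEEproof}

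\medskip
The same lines give a bound at every blocklength, which also controls how many entries are large.

\begin{theorem}\label{thm:finite}
Let $A>0$ and $\ell\ge0$. Define $t$ and $k$ by~\eqref{eq:par}, and set $\eta_\ell=(\sqrt n+\ell)/k+4e^{-t}$. Given an $(n,M,\epsilon,P)$-code and an orthogonal matrix $U$, let $L$ be the number of codewords for which at most $\ell$ entries of $Ux^n$ exceed $A$. Then
\[
(1-\eta_\ell)L\le\epsilon M+e^{nC(P)-k}.
\]
If the maximal probability of error is at most $\epsilon$, then
\[
(1-\epsilon-\eta_\ell)L\le e^{nC(P)-k}.
\]
\end{theorem}

\begin{remark}
In the setting of Theorem~\ref{thm:main}, take $A=\sqrt{2\delta\log n}$ and $\ell=n^\alpha$, so that $\eta_\ell\to0$. For large $n$, at least $\theta M$ codewords then have more than $n^\alpha$ entries of $Ux^n$ above $\sqrt{2\delta\log n}$. Under the maximal error criterion, this holds for all but a fraction $e^{-n^\alpha}$ of the codewords.
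\end{remark}

\begin{IEEEproof}
The entries above $A$ add at most $\ell$ to the bound~\eqref{eq:count}. Thus~\eqref{eq:one} and~\eqref{eq:sum}, which did not use the value of $A$, hold with $\eta_\ell$ in place of $\eta$. Under the maximal error criterion the left side of~\eqref{eq:one} is at least $1-\epsilon$, so the left side of~\eqref{eq:sum} may be replaced by $(1-\epsilon)L$.
\end{IEEEproof}

\section{Amplitude-constrained AWGN capacity}

The halved density is also useful for a single channel use. Following Smith~\cite{Smith}, let
\[
C(A,P)=\sup\left\{I(X;X+Z):\ \EE X^2\le P,\ |X|\le A\right\},
\]
where $Z\sim\calN(0,1)$ is independent of $X$. We insert the density into the duality bound on capacity~\cite{LM}. Other piecewise densities were used in this way for the peak-limited channel in~\cite{TKB}.

\begin{theorem}\label{thm:smith}
Let $A,P>0$ and $b=\sqrt{1+P}-1$. Then
\[
C(P)-C(A,P)\ge\frac15\,Q\left(\frac Ab+\frac1A\right).
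\]
\end{theorem}

\begin{remark}
For fixed $P$ and $A\to\infty$, this lower bound is $e^{-A^2/(2b^2)+O(\log A)}$. Theorem 4 of~\cite{PW} gives the lower bound $e^{-A^2/b^2+O(\log A)}$ and the upper bound $e^{-A^2/(2P)+O(\log A)}$. Since $b^2/P\to1$ as $P\to\infty$, the new exponent agrees with that of the upper bound to first order at high signal-to-noise ratio.
\end{remark}

\begin{IEEEproof}
Set $t=A/b+1/A$ and $T=t\sqrt{1+P}=A+t+b/A$. Let $q$ be the density of $\calN(0,1+P)$, halved on $(T,\infty)$ and then divided by its total mass $1-\frac12Q(t)$. For an admissible $X$ and $Y=X+Z$, we have $D(P_Y\|q)\ge0$, and so
\[
I(X;Y)\le\EE\log\frac{\varphi(Z)}{q(Y)}
=C(P)+\frac{\EE X^2-P}{2(1+P)}+\PP[Y>T]\log2+\log\left(1-\tfrac12Q(t)\right).
\]
Since $tb/A\ge1$, the second inequality in~\eqref{eq:Q} gives $\PP[Y>T]\le Q(t+b/A)\le Q(t)/e$. Hence
\[
C(P)-I(X;Y)\ge\left(\frac12-\frac{\log2}{e}\right)Q(t)\ge\frac15\,Q(t),
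\]
as claimed.
\end{IEEEproof}

\end{document}
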